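# The Inductive Bias of Product Quantum Kernels at Every Bandwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Kübler, Buchholz and Schölkopf showed that kernel ridge regression learns no function from polynomially many samples when each coordinate of the data is embedded too expressively in its own qubit. Later work avoided this obstruction by tuning the bandwidth of the embedding. We ask how much can be gained by any change of the local embeddings and any change of the training algorithm.

We prove a barrier that makes no assumption on the local embeddings. Take any product embedding, any product distribution and any bounded target. With high probability, no model in the span of the kernel at $n$ training points does appreciably better than the best approximation of the target by interactions of $O(\log n)$ coordinates. This holds for registers of any size, for mixed states, for exact kernel values, and for embeddings designed with knowledge of the target. The order $\log n$ is optimal.

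We also extend the original theorem from ridge regression to all kernel methods. For the cosine kernel on $d$ qubits, learning first becomes possible at $\Theta((3/2)^d)$ samples. With polynomially many samples, the critical bandwidth has exponent $1/4$, whereas for ridge regression it has exponent $1/2$.

## 1 Introduction

A quantum kernel compares two inputs through the overlap of the states that encode them [2, 3]. The size of the state space can be a drawback, since states that are nearly orthogonal say little about each other [4]. Kübler, Buchholz and Schölkopf [1] turned this observation into a theorem. They embed $d$ independent coordinates in $d$ qubits and assume that the mean state of each qubit has purity at most $\delta<1$. Kernel ridge regression with polynomially many samples then fails on every target.

The purity assumption is easy to violate. Rescaling the inputs by a small bandwidth restores generalization, as Shaydulin and Wild [5] observed and Canatar et al. [6] explained with the replica method. Numerical studies indicate that the tuned kernels resemble classical ones [7, 8]. Thanasilp et al. [9] extended the negative result to other training methods, but their argument needs an exponentially concentrated kernel and a limited number of measurements. See [10] for a recent review. These results do not say what a well-tuned embedding is unable to learn.

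Classical learning theory gives partial answers. Dimension counting shows that a fixed kernel fails on most members of a large orthogonal family [11, 12, 13]. It is silent about a single target, to which the kernel might be adapted. Bounds for single targets are known under further assumptions. Bengio et al. [14] treat parity with Gaussian kernels. Ghorbani et al. [15] and Mei et al. [16] treat all kernel methods, on the sphere or under hypercontractivity and spectral conditions. Donhauser et al. [17] prove a polynomial approximation barrier for ridge regression with rotation invariant kernels at particular scalings, and conjecture that no scaling overcomes it. Where they apply, the results of [15, 16, 17] give smaller degrees than ours, but they do not cover arbitrary embeddings or bandwidths.

Our main contribution is to remove both the purity assumption and the restriction to ridge regression from the theorem of [1]. First, we identify the quantity that decides whether some kernel method can fit some target, and obtain the conclusion of [1] for all kernel methods (Theorem 1). Our main result, Theorem 2, then covers all product embeddings at once: with $n$ samples, only interactions of order $O(\log n)$ can be learned. Its proof rests on a new structure theorem for the span of random product vectors. Finally, we give examples showing that the order $\log n$ and the remaining hypotheses are necessary.

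## 2 Supervised learning with kernels

The inputs lie in $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_d$ and have law $\mu=\bigotimes_i\mu_i$. Each $\mathcal X_i$ is a Borel subset of a Euclidean space, so a coordinate may be a group of dependent features. The labels are $Y=f(X)+\text{noise}$, where the noise has conditional mean zero. We observe $n$ independent examples with inputs $x^{(1)},\dots,x^{(n)}$. Inner products and norms of functions are those of the real space $L^2_\mu$, and logarithms are natural. The risk satisfies
$$R(h)=\mathbb E\big[(h(X)-Y)^2\big]\ge\|f-h\|^2 .$$

**Kernel methods.** For a kernel $k$ we write $k_x=k(x,\cdot)$ for its section at $x$, $K$ for its integral operator, and $\gamma_{\max}$ for the largest eigenvalue of $K$. A *kernel method* is any procedure whose output lies in
$$\mathcal M_n=\operatorname{span}\{k_{x^{(1)}},\dots,k_{x^{(n)}}\}.$$
This includes ridge regression, minimum norm interpolation, gradient descent started at zero, and norm-regularized risk minimization with any loss. If $P_n$ is the orthogonal projection of $L^2_\mu$ onto $\mathcal M_n$, then
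$$R(h)\ge\|f\|^2-\|P_nf\|^2\qquad\text{for all }h\in\mathcal M_n. \tag{1}$$
We will bound $\|P_nf\|$. Our lower bounds therefore hold even when the coefficients of $h$ are chosen with full knowledge of $f$.

**Interaction order and inductive bias.** Let $D_i=\mathrm{id}-|1\rangle\langle 1|$ be the projection onto the mean-zero functions in $L^2_{\mu_i}$. The Efron–Stein decomposition [18, Ch. 8] is the orthogonal sum
$$f=\sum_{S\subseteq\{1,\dots,d\}}f_S,\qquad f_S=\Big(\bigotimes_{i\in S}D_i\otimes\bigotimes_{i\notin S}|1\rangle\langle1|\Big)f .$$
We call $|S|$ the *order* of $f_S$ and set $f^{\le\ell}=\sum_{|S|\le\ell}f_S$ and $f^{>\ell}=f-f^{\le\ell}$. The function $f^{\le \ell}$ is the best approximation of $f$ by a sum of functions of at most $\ell$ coordinates each. For example, the parity of $r$ uniform bits has order exactly $r$.

## 3 Quantum kernels from product embeddings

**Definition 1 (Product embedding).** A product embedding is a map
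$$\rho(x)=V\Big(\bigotimes_i\rho_i(x_i)\Big)V^\dagger,$$
where $V$ is a fixed unitary and $\rho_i$ is a measurable map from $\mathcal X_i$ to the density matrices of a finite-dimensional register. Its kernel is
$$k(x,y)=\operatorname{Tr}[\rho(x)\rho(y)]=\prod_i k_i(x_i,y_i),\qquad k_i(x_i,y_i)=\operatorname{Tr}[\rho_i(x_i)\rho_i(y_i)].$$

Each register may contain many qubits, prepared by an arbitrary and possibly noisy circuit. We write $\rho_{\mu_i}=\mathbb E[\rho_i(x_i)]$ for its mean state. The main theorem uses only the following properties.

**Definition 2 (Nonnegative product kernel).** A kernel $k=\prod_i k_i$ is a nonnegative product kernel if each $k_i$ is measurable, takes values in $[0,1]$, and satisfies $\|k_i(x_i,\cdot)\|>0$ for $\mu_i$-almost every $x_i$.

The kernel of a product embedding is of this type. For the last condition, note that $\rho_i(x_i)$ is almost surely supported in the range of $\rho_{\mu_i}$, so $\langle k_i(x_i,\cdot),1\rangle=\operatorname{Tr}[\rho_i(x_i)\rho_{\mu_i}]>0$. Classical Gaussian kernels with a separate bandwidth for each coordinate are also of this type.

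**Example 1 (Cosine kernel [1, 6]).** Let $\mu$ be uniform on $[-\pi,\pi]^d$ and prepare qubit $i$ in the state $R_X(cx_i)|0\rangle$, with bandwidth $c\in(0,1]$. Then
$$k(x,y)=\prod_i\cos^2\big(c(x_i-y_i)/2\big).$$
Unless a bandwidth is mentioned, we take $c=1$. Each factor of $K$ then has the nonzero eigenvalues $\frac12,\frac14,\frac14$, with eigenfunctions $1,\cos,\sin$.

**The known obstruction.** Theorem 1 of [1] concerns pure one-qubit embeddings with $\operatorname{Tr}[\rho_{\mu_i}^2]\le\delta<1$, sample size $n\le d^l$, and $d\ge d_0(\delta,l,\varepsilon)$. It states that for each $f\in L^2_\mu$, with probability at least $1-\varepsilon$, ridge regression has risk at least $(1-\varepsilon)\|f\|^2$ for every regularization. It is derived from [1, Thm. 3], which gives this failure for noise-free labels whenever $k(x,x)=1$ and $\gamma_{\max}n^4\to0$.

## 4 The inductive bias of product kernels

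**Purity of the kernel sections.** A small $\gamma_{\max}$ defeats ridge regression, but it need not defeat other kernel methods (Example 2). The space $\mathcal M_n$ depends only on the directions of the sections, so we normalize them and define
$$u_x=\frac{k_x}{\|k_x\|},\qquad \Gamma=\mathbb E\big[|u_x\rangle\langle u_x|\big],\qquad p=\operatorname{Tr}[\Gamma^2]=\mathbb E\big[\langle u_x,u_y\rangle^2\big].$$
Here $x$ and $y$ are independent with law $\mu$. Thus $\Gamma$ is a density operator on $L^2_\mu$ and $p$ is its purity. For a product kernel we have $p=\prod_ip_i$, where $p_i$ is the same quantity for $k_i$. The following lemma relates it to the purity used in [1] (proof in Appendix A).

**Lemma 1.** *For a pure one-qubit embedding,*
$$\tfrac16\big(1-\operatorname{Tr}[\rho_{\mu_i}^2]\big)^2\le1-p_i\le2\,\mathbb E\big[(1-k_i(x_i,y_i))^2\big].$$

**Theorem 1.** *Let $k$ be a bounded kernel whose sections are almost surely nonzero, and let $\varepsilon\in(0,1)$.*

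*a) Suppose $n\le\frac{\varepsilon^2}{4}p^{-1/2}$. Then for every $f\in L^2_\mu$, with probability at least $1-\varepsilon$,*
$$R(h)\ge(1-\varepsilon)\|f\|^2\qquad\text{for all }h\in\mathcal M_n. \tag{2}$$
*For products of pure one-qubit embeddings with $\operatorname{Tr}[\rho_{\mu_i}^2]\le\delta<1$, this applies whenever $n\le\frac{\varepsilon^2}{4}e^{(1-\delta)^2d/12}$.*

*b) There is an $f$ with $\|f\|=1$ and $\mathbb E\|f-P_nf\|^2\le1/(np)$ for all $n$.*

*c) For the cosine kernel with $d\ge40$, the conclusion of a) holds whenever $n\le\frac{\varepsilon^2}{4}(3/2)^d$. Conversely, $f=1$ satisfies $\mathbb E\|f-P_nf\|^2\le(3/2)^d/n$.*

The proof is in Appendix B. Part a) contains Theorem 1 of [1] and extends it to all kernel methods. By a) and b), the sample size at which some target first comes within reach lies between $p^{-1/2}$ and $p^{-1}$, up to constants. Part c) determines it up to a constant factor for the running example of [1]. There, the condition $\gamma_{\max}n^4\to0$ only covers $n\ll2^{d/4}$.

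For the cosine kernel with bandwidth $c$, both sides of Lemma 1 are $\Theta(c^4)$. Also $p_i\ge\frac14$, because the local sections span at most four dimensions. Hence
$$\log(1/p)=\Theta(dc^4).$$
Some target is therefore within reach of polynomially many samples if and only if $c=O((\log d/d)^{1/4})$. For $c=d^{-\alpha}$ this means $\alpha\ge\frac14$, while ridge regression needs $\alpha\ge\frac12$ [6]. Since $1-\operatorname{Tr}[\rho_{\mu_i}^2]=\Theta(c^2)$, the square in $(1-\delta)^2$ cannot be avoided for general kernel methods, although it can for ridge regression.

**Arbitrary embeddings.** Theorem 1 leaves open what can be learned when $p$ is not small. This is the regime that bandwidth tuning aims for. Our main result covers it together with all other regimes.

**Theorem 2.** *Let $\mu$ be any product distribution. Let $k$ be the kernel of any product embedding or, more generally, any nonnegative product kernel. Let $n\ge1$, $\varepsilon\in(0,1)$ and*
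$$\ell\ge500\log(3n/\varepsilon).$$
*Then for every measurable $f$ with $|f|\le1$, with probability at least $1-\varepsilon$,*
$$R(h)\ge\|f^{>\ell}\|^2-\varepsilon\qquad\text{for all }h\in\mathcal M_n. \tag{3}$$

The bound does not depend on the embedding, on the size of the registers, or on $d$. In particular, the embedding may be designed for $f$. The parity of $r$ uniform bits is the expectation of $\sigma_z^{\otimes r}$ under the computational basis embedding, so it lies in the RKHS of a product kernel. Nevertheless, every kernel method needs $e^{\Omega(r)}$ samples for it, with every product embedding.

Two extensions follow by changing $\varepsilon$. For targets bounded by $B\ge1$, it suffices that $\ell\ge500\log(3nB^2/\varepsilon)$. If the embedding is selected from $M$ candidates after seeing the data, a union bound shows that $\ell\ge500\log(3nM/\varepsilon)$ suffices.

The proof is in Appendix C. Its main difficulty is that, at small bandwidth, the sections are arbitrarily close to being linearly dependent. Large coefficients could cancel their low-order parts and leave high-order terms behind, and for specially placed inputs this does happen (Example 4). A general result on random product vectors, Theorem 3 in Appendix C, excludes it for random inputs. It finds a single scale that controls both the possible cancellation and the decay of the high-order terms. The scale then drops out of the final bound.

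**Targets generated by a quantum circuit.** In the experiments of [1], the target is a one-qubit observable measured after a random unitary. The full quantum kernel and a Gaussian kernel both fail on it. Theorem 2 shows that no tuning of these kernels can succeed for large $d$ (proof in Appendix D).

**Corollary 1.** *Let $\rho(x)$ and $\mu$ be as in Example 1 with $c=1$, let $V$ be Haar distributed, and set*
$$f_V(x)=\sqrt{2^d+1}\,\operatorname{Tr}\big[V\rho(x)V^\dagger(\sigma_z\otimes\mathrm{id})\big],$$
*so that $\mathbb E\|f_V\|^2=1$. For $d\ge d_0(\varepsilon)$, the following holds with probability at least $1-\varepsilon$ over $V$. For every nonnegative product kernel, which may depend on $V$, and every $n\le e^{d/2500}$, with probability at least $1-\varepsilon$ over the sample, all $h\in\mathcal M_n$ satisfy $R(h)\ge\|f_V\|^2-\varepsilon$.*

## 5 Examples

The first example shows that lower bounds for ridge regression do not carry over to other kernel methods. The others show that the order $\log n$ in Theorem 2 is optimal and that its hypotheses are needed.

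**Example 2 (Learning where ridge regression fails).** Let $x$ be uniform on $\{\pm1\}^d$ with $d\ge4$, and use the states $R_X(cx_i)|0\rangle$ with $a:=\frac12\sin^2c=d^{-1/2}$. Then $k(x,y)=\prod_i(1-a+ax_iy_i)$ and $\gamma_{\max}=(1-a)^d\le e^{-\sqrt d}$. By [1, Thm. 3], ridge regression learns nothing from polynomially many noise-free samples.

Every linear $f(x)=w\cdot x$ is an eigenfunction of $K$ with eigenvalue $\gamma=a(1-a)^{d-1}$. The estimator $h=(n\gamma)^{-1}\sum_jf(x^{(j)})k_{x^{(j)}}$ is therefore unbiased, and
$$\mathbb E\|h-f\|^2\le\frac{((1-a)^2+a^2)^d}{n\gamma^2}\|f\|^2\le\frac{(1+4a^2)^d}{na^2}\|f\|^2\le\frac{e^4d}{n}\|f\|^2 .$$
So the same kernel learns all linear functions from $O(d)$ samples.

**Example 3 (The order $\log n$ is attained).** For uniform bits, embed the first $r$ in the computational basis and map the others to a fixed state. If $n\ge2^r\log(2^r/\varepsilon)$, all $2^r$ patterns occur in the sample with probability at least $1-\varepsilon$. Then $\mathcal M_n$ contains the parity of these bits. Order $(1-o(1))\log_2n$ can thus be learned exactly.

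**Example 4 (The inputs must be random).** For the cosine kernel, $k((t,\dots,t),y)$ is a trigonometric polynomial of degree $d$ in $t$ with top coefficient $4^{-d}e^{-\mathrm i\sum_i y_i}$. With $t_j=2\pi j/(2d+1)$ for $j=-d,\dots,d$, discrete Fourier inversion gives
$$\frac{4^d}{2d+1}\sum_j\cos(dt_j)\,k\big((t_j,\dots,t_j),y\big)=\cos\Big(\sum_iy_i\Big).$$
The right side is bounded and has order $d$, yet it is a combination of $2d+1$ sections. Theorem 2 therefore cannot be proved by counting the terms needed to approximate $f$.

**Example 5 (Product structure and nonnegativity are needed).** A single qubit rotated by $\sum_ix_i$ gives a nonnegative kernel that is not a product. For uniform inputs on $[-\pi,\pi]^d$, its space $\mathcal M_3$ almost surely contains $\cos(\sum_iy_i)$. On $\{\pm1\}^d$, the signed product kernel $\prod_ix_iy_i$ represents the parity of all bits after one sample.

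**Example 6 (Some bound on $f$ is needed).** Let $x_i\in\{0,1\}$ equal $1$ with probability $q=d^{-2/3}$, and embed the two values as $|0\rangle$ and $|+\rangle$. In an orthonormal basis of $L^2_{\mu_i}$, the functions $k_i(0,\cdot)$, $1$ and $k_i(1,\cdot)$ are proportional to $(\sqrt{1-q},\,t\sqrt q)$ with $t=\frac12,1,2$. Their pairwise angles have squared sine $\Theta(q)$. For $f=u_{(0,\dots,0)}$ this gives $\mathbb E\|f-P_1f\|^2=O(dq^2)\to0$. However, the weights $\|f_S\|^2$ make $|S|$ binomial with mean $\Theta(dq)=\Theta(d^{1/3})$. So $|f|\le1$ cannot be replaced by $\|f\|\le1$.

## 6 Discussion

The obstruction of [1] and the success of bandwidth tuning are two regimes of one inductive bias. If the kernel sections point in many directions, no kernel method learns anything. Otherwise learning may be possible, but for bounded targets it is confined to interactions of logarithmic order. More measurements, larger registers and better optimizers do not change this.

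Our results have limits. The constant $500$ is not optimized, so Theorem 2 is informative only for large $d$. Low order is necessary for learning but not sufficient. The bounds concern the square loss and outputs in $\mathcal M_n$, so they do not cover the sign of a kernel model or variational models that choose an observable directly [13]. For Gaussian kernels on product data, Theorem 2 gives a logarithmic barrier at every scaling, but not the constant degree conjectured in [17].

The results also constrain the design of useful kernels. To learn high-order interactions of independent coordinates from polynomially many samples, a kernel $\operatorname{Tr}[\rho(x)\rho(y)]$ must couple those coordinates. A fixed unitary after the encoding does not do so. It can do so when followed by a partial trace, as in the projected kernels of [1, 4]. Whether a similar barrier holds for shallow entangling encodings remains open.

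# Supplementary Material

## A Proof of Lemma 1

We drop the index $i$. The nonzero eigenvalues of $K$ are those of the map $M\mapsto\mathbb E[\rho(y)\operatorname{Tr}[\rho(y)M]]$ on Hermitian $2\times2$ matrices. Call the eigenvalues of this map $\gamma_1\ge\dots\ge\gamma_4\ge0$. Since $\operatorname{Tr}[\rho(x)^2]=1$, they sum to one, and
$$\|k_x\|^2=\mathbb E_y\big[\operatorname{Tr}[\rho(x)\rho(y)]^2\big]\le\gamma_1 .$$
We also have $\mathbb E\|k_x\|^2=\sum_a\gamma_a^2$ and $\mathbb E\langle k_x,k_y\rangle^2=\sum_a\gamma_a^4$. The numerator below is nonnegative, so
$$1-p=\mathbb E\left[\frac{\|k_x\|^2\|k_y\|^2-\langle k_x,k_y\rangle^2}{\|k_x\|^2\|k_y\|^2}\right]\ge\frac1{\gamma_1^2}\sum_{a\ne b}\gamma_a^2\gamma_b^2\ge2\sum_{a=2}^4\gamma_a^2\ge\frac23(1-\gamma_1)^2 .$$
Next, $\gamma_1^2\le\mathbb E[k^2]\le\mathbb E[k]=\operatorname{Tr}[\rho_\mu^2]$, which is Lemma 1 of [1]. Hence $1-\gamma_1\ge\frac12(1-\operatorname{Tr}[\rho_\mu^2])$, and the lower bound follows.

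For the upper bound, let $v=\mathbb E[(1-k)^2]\le1$. The squared distance from the function $1$ to the line through $k_x$ is $1-\langle u_x,1\rangle^2$, and it is at most $\|1-k_x\|^2$. Averaging over $x$ gives $\langle1,\Gamma1\rangle\ge1-v$. Thus $p\ge\langle1,\Gamma1\rangle^2\ge1-2v$. ∎

## B Proof of Theorem 1

We use the Gram matrix formula for the projection, as in [15, 16]. Write $u_j=u_{x^{(j)}}$, $G_{jj'}=\langle u_j,u_{j'}\rangle$ and $b_j=\langle f,u_j\rangle$. Let $\sigma$ be the largest eigenvalue of $\Gamma$. Since $\operatorname{Tr}\Gamma=1$, we have $p\le\sigma\le\sqrt p$.

If $G\ge\frac12\mathrm{id}$, then $\|P_nf\|^2=b^\top G^{-1}b\le2|b|^2$. Moreover, $\mathbb E|b|^2=n\langle f,\Gamma f\rangle\le n\sigma\|f\|^2$. By Markov's inequality and (1), the bound (2) holds with probability at least $1-\varepsilon$ provided that
$$n\sigma\le\varepsilon^2/4\qquad\text{and}\qquad\mathbb P\big(G\not\ge\tfrac12\mathrm{id}\big)\le\varepsilon/2. \tag{4}$$

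**Part a).** The first condition in (4) follows from $\sigma\le\sqrt p$. The Frobenius norm satisfies $\mathbb E\|G-\mathrm{id}\|_F^2\le n^2p$. It therefore exceeds $\frac12$ with probability at most $4n^2p\le\varepsilon^4/4$, which gives the second condition. For one-qubit embeddings, Lemma 1 yields $p=\prod_ip_i\le e^{-(1-\delta)^2d/6}$.

**Part b).** Let $f$ be a unit eigenfunction of $\Gamma$ with eigenvalue $\sigma$, and set $h=(n\sigma)^{-1}\sum_jb_ju_j\in\mathcal M_n$. This is an average of $n$ independent terms with mean $f$. Hence
$$\mathbb E\|f-P_nf\|^2\le\mathbb E\|f-h\|^2\le\frac{\mathbb E[b_1^2]}{n\sigma^2}=\frac1{n\sigma}\le\frac1{np}. \tag{5}$$

**Part c).** Each factor of the kernel is $\frac12(1+\cos(x_i-y_i))$. Integration gives
$$\|k_x\|^2=(3/8)^d,\qquad\langle u_x,u_y\rangle=\prod_i\frac{2+\cos(x_i-y_i)}3 .$$
Thus $\Gamma=(8/3)^dK^2$ and $\sigma=(2/3)^d$, with eigenfunction $1$. This proves the first condition in (4) and, by (5), the converse statement.

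It remains to check the second condition. For fixed $j$, the entries $G_{jj'}$ with $j'\ne j$ are nonnegative and i.i.d. Their first, second and fourth moments are
$$m_1=(2/3)^d,\qquad m_2=2^{-d},\qquad m_4=(227/648)^d .$$
Their sum $r_j$ has mean at most $\frac14$ and fourth central moment at most $16nm_4+3n^2m_2^2$. By Markov's inequality and a union bound,
$$\mathbb P\big(\max_jr_j>\tfrac12\big)\le256\big(16n^2m_4+3n^3m_2^2\big)\le256\,\varepsilon^4\Big(\frac{227}{288}\Big)^d+12\,\varepsilon^6\Big(\frac{27}{32}\Big)^d .$$
For $d\ge40$ this is at most $\varepsilon/2$. If all $r_j\le\frac12$, Gershgorin's theorem gives $G\ge\frac12\mathrm{id}$. ∎

## C Proof of Theorem 2

We first prove two general results on random product vectors and then deduce the theorem. All Hilbert spaces in this section are real and separable.

### C.1 Distance of a random product vector from a subspace

Bounds on this distance are known for smoothed factors, subgaussian factors, and factors with bounded densities [19, 20, 21]. Exact membership over $\mathbb F_2$ is treated in [22]. Like [19, 22], we expose one factor at a time. The version we need assumes only that two independent copies of each factor have some chance of being separated.

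**Lemma 2.** *Let $v_1,\dots,v_m$ be independent random unit vectors in Hilbert spaces $H_1,\dots,H_m$, and let $\kappa\ge1$ and $\beta\in[0,1]$. Suppose that for each $b$, an independent copy $v_b'$ of $v_b$ satisfies*
$$\mathbb P\big(|\langle v_b,v_b'\rangle|\le1-2/\kappa\big)\ge\beta .$$
*Then for every fixed finite-dimensional subspace $W\subseteq\bigotimes_bH_b$,*
$$\mathbb P\big(\operatorname{dist}(v_1\otimes\dots\otimes v_m,W)^2<\kappa^{-m}\big)\le(1-\beta/2)^m\dim W .$$

*Proof.* For a bounded operator $A\ge0$ and $t>0$, let $\nu(A,t)$ be the largest dimension of a subspace whose nonzero vectors all satisfy $\langle w,Aw\rangle<t\|w\|^2$. If $A$ acts on $H\otimes H'$ and $a\in H$ is a unit vector, define $A_a\ge0$ on $H'$ by $\langle w,A_aw\rangle=\langle a\otimes w,A(a\otimes w)\rangle$. Tensoring a subspace with $a$ shows that
$$\nu(A_a,t/\kappa)\le\nu(A,t). \tag{6}$$
We claim that unit vectors $a,a'$ with $|\langle a,a'\rangle|\le1-2/\kappa$ satisfy the stronger bound
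$$\nu(A_a,t/\kappa)+\nu(A_{a'},t/\kappa)\le\nu(A,t). \tag{7}$$
Let $U$ and $U'$ be subspaces that attain the two terms on the left. For a nonzero pair $(w,w')\in U\times U'$, put $v=a\otimes w+a'\otimes w'$. Then
$$\|v\|^2\ge\big(1-|\langle a,a'\rangle|\big)\big(\|w\|^2+\|w'\|^2\big)\ge\frac2\kappa\big(\|w\|^2+\|w'\|^2\big)>0 .$$
So the map $(w,w')\mapsto v$ is injective, and its image has dimension $\dim U+\dim U'$. Since $A\ge0$,
$$\langle v,Av\rangle\le2\langle w,A_aw\rangle+2\langle w',A_{a'}w'\rangle<\frac{2t}\kappa\big(\|w\|^2+\|w'\|^2\big)\le t\|v\|^2 .$$
This proves (7).

Now take $(a,a')=(v_b,v_b')$. We use (7) when its condition holds and (6) otherwise. The two terms on the left of (7) have the same expectation, so for fixed $A$,
$$\mathbb E\big[\nu(A_{v_b},t/\kappa)\big]\le(1-\beta/2)\,\nu(A,t). \tag{8}$$
Let $A^{(0)}$ be the projection onto $W^\perp$ and set $A^{(b)}=(A^{(b-1)})_{v_b}$. Every subspace of dimension larger than $\dim W$ contains a nonzero vector of $W^\perp$, so $\nu(A^{(0)},1)\le\dim W$. Applying (8) conditionally on $v_1,\dots,v_{b-1}$ for $b=1,\dots,m$ gives
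$$\mathbb E\big[\nu(A^{(m)},\kappa^{-m})\big]\le(1-\beta/2)^m\dim W .$$
Finally, $A^{(m)}$ is the scalar $\operatorname{dist}(v_1\otimes\dots\otimes v_m,W)^2$. Hence $\nu(A^{(m)},\kappa^{-m})$ is the indicator of the event in the lemma. ∎

### C.2 The span of random product vectors

Let $w=w_1\otimes\dots\otimes w_d$ be a product of independent random unit vectors, and let $w^{(0)},\dots,w^{(n)}$ be independent copies of $w$. We use $w^{(0)}$ as a reference and define
$$Q_i=\mathrm{id}-|w_i^{(0)}\rangle\langle w_i^{(0)}|,\qquad N=\sum_iQ_i ,$$
where $Q_i$ acts on factor $i$. The operator $N$ counts the factors that are orthogonal to the reference. For $z>0$ we have $z^N=\bigotimes_i(\mathrm{id}+(z-1)Q_i)$.

**Theorem 3.** *Let $\varepsilon\in(0,1)$ and $L\ge\log(3n/\varepsilon)$. Suppose that*
$$\sum_i\Big(1-\mathbb E\big[\langle w_i^{(0)},w_i^{(1)}\rangle^2\big]\Big)\le4L .$$
*Then, with probability at least $1-\varepsilon$,*
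$$\langle h,4^Nh\rangle\le e^{80L}\|h\|^2\qquad\text{for all }h\in\operatorname{span}\{w^{(1)},\dots,w^{(n)}\}.$$

*Proof.* Put $m=\lceil6L\rceil$. Since $L>1$, we have $m\le7L$.

*Step 1: choice of a scale.* For $j=1,\dots,n$, let $s_{ij}=1-\langle w_i^{(0)},w_i^{(j)}\rangle^2$. For fixed $j$, the variables $s_{1j},\dots,s_{dj}$ are independent. For $z\in[4,\infty)$, define
$$\xi_{ij}(z)=\frac{\log(1+(z-1)s_{ij})}{\log z}\in[0,1],\qquad\Xi_j(z)=\sum_i\xi_{ij}(z).$$
By construction,
$$\langle w^{(j)},z^Nw^{(j)}\rangle=z^{\Xi_j(z)}. \tag{9}$$
We extend the definition to $z=\infty$ by the limit $\xi_{ij}(\infty)=\mathbf 1[s_{ij}>0]$. By dominated convergence, $F(z)=\mathbb E[\Xi_1(z)]$ is continuous on $[4,\infty]$. The hypothesis and $\log(1+3s)\le3s$ give $F(4)\le12L/\log4<4m$.

If $F(z)=4m$ for some finite $z$, we fix such a $z$. Otherwise $F<4m$ on $[4,\infty)$, and we fix $z=\infty$. In both cases $z$ is deterministic and $F(z)\le4m$. We now omit the argument $z$.

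*Step 2: the individual vectors.* Since $2^t\le1+t$ on $[0,1]$, independence gives $\mathbb E[2^{\Xi_j}]\le e^{4m}\le e^{28L}$. Let $\Xi=\max_j\Xi_j$. By Markov's inequality and a union bound, $2^\Xi\le e^{29L}$ except with probability $ne^{-L}\le\varepsilon/3$. On this event,
$$4^{\Xi}\le e^{58L}. \tag{10}$$

Suppose that $z=\infty$. Then $w^{(j)}$ is annihilated by all but $\Xi_j$ of the $Q_i$. The whole span thus lies in the spectral subspace $\{N\le\Xi\}$, and (10) proves the theorem. From now on $z$ is finite, so $F(z)=4m$.

*Step 3: cancellation between the vectors.* The numbers $\mathbb E[\xi_{i1}]$ lie in $[0,1]$ and sum to $4m$. We can therefore partition the coordinates into $m$ blocks, on each of which they sum to at least $3$. To do so, form $m-1$ blocks greedily with sums in $[3,4)$ and put the remaining coordinates in the last block.

Fix a block $B$ and let $\Xi_B=\sum_{i\in B}\xi_{i1}$. Since $3^{-t}\le1-\frac23t$ on $[0,1]$,
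$$\mathbb P(\Xi_B<1)\le3\,\mathbb E[3^{-\Xi_B}]\le3e^{-2}<0.41 .$$
If $\Xi_B\ge1$, then
$$4\le z\le\prod_{i\in B}\big(1+(z-1)s_{i1}\big)\le\exp\Big(z\sum_{i\in B}s_{i1}\Big),$$
so $\sum_{i\in B}s_{i1}\ge(\log4)/z$. In that case the block vectors $w_B^{(j)}=\bigotimes_{i\in B}w_i^{(j)}$ satisfy
$$|\langle w_B^{(0)},w_B^{(1)}\rangle|=\prod_{i\in B}\sqrt{1-s_{i1}}\le2^{-1/z}\le1-\frac1{2z}\le1-\frac2{z^2}.$$

Lemma 2 thus applies to the $m$ block vectors with $\kappa=z^2$ and $\beta=0.59$. Note that $1-\beta/2\le e^{-1/3}$. For each $j\ge1$, condition on the other $n-1$ vectors among $w^{(1)},\dots,w^{(n)}$ and let $W_j$ be their span. A union bound shows that
$$\operatorname{dist}(w^{(j)},W_j)\ge z^{-m}\qquad\text{for all }j=1,\dots,n, \tag{11}$$
except with probability $n^2e^{-m/3}\le n^2e^{-2L}\le\varepsilon^2/9$.

*Step 4: removing the scale.* With probability at least $1-\varepsilon$, both (10) and (11) hold. Let $h=\sum_j\alpha_jw^{(j)}$ have norm one. Since $\|h\|\ge|\alpha_j|\operatorname{dist}(w^{(j)},W_j)$, we have $|\alpha_j|\le z^m$. The triangle inequality and (9) give
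$$\langle h,z^Nh\rangle=\|z^{N/2}h\|^2\le n^2z^{2m+\Xi}.$$
Let $\theta=\log4/\log z\in(0,1]$. We apply Jensen's inequality to the concave function $t\mapsto t^\theta$ and the spectral measure of $z^N$ in the unit vector $h$. This yields
$$\langle h,4^Nh\rangle\le\langle h,z^Nh\rangle^\theta\le n^2\,4^{2m}\,4^{\Xi}\le e^{2L}\,e^{20L}\,e^{58L}=e^{80L}.\qquad∎$$

### C.3 Completing the proof of Theorem 2

Let $L=\log(3n/\varepsilon)$. If $p\le e^{-4L}$, then $n\sqrt p\le\varepsilon^2/4$. Theorem 1a) gives $R(h)\ge(1-\varepsilon)\|f\|^2\ge\|f^{>\ell}\|^2-\varepsilon$ with the required probability.

Suppose now that $p>e^{-4L}$. Then $\sum_i(1-p_i)\le-\log p<4L$. Draw an auxiliary input $x^{(0)}\sim\mu$, independent of the sample. The normalized sections $w^{(j)}=u_{x^{(j)}}$ are products of independent unit vectors in $L^2_\mu=\bigotimes_iL^2_{\mu_i}$, so Theorem 3 applies. We show that (3) holds on its event. Since (3) does not involve $x^{(0)}$, this proves the theorem.

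The Cauchy–Schwarz inequality gives $\langle g,h\rangle^2\le\langle g,4^{-N}g\rangle\langle h,4^Nh\rangle$. Maximizing over unit vectors $h\in\mathcal M_n$, we obtain
$$\|P_ng\|^2\le e^{80L}\langle g,4^{-N}g\rangle\qquad\text{for all }g\in L^2_\mu. \tag{12}$$
Write $e_i=w_i^{(0)}$, which is a nonnegative function of $x_i$. Put $\eta_i=1-\langle e_i,1\rangle^2$ and $\eta=\sum_i\eta_i$. The number $\eta$ measures how far the reference is from the constant function.

*Case 1: $\eta\ge110L$.* The symmetric operator
$$4^{-N}=\bigotimes_i\Big(\tfrac14\,\mathrm{id}+\tfrac34|e_i\rangle\langle e_i|\Big)$$
maps nonnegative functions to nonnegative functions. Since $1\pm f\ge0$,
$$0\le\langle1-f,4^{-N}(1+f)\rangle=\langle1,4^{-N}1\rangle-\langle f,4^{-N}f\rangle .$$
Moreover, $\langle1,4^{-N}1\rangle=\prod_i(1-\frac34\eta_i)\le e^{-82L}$. By (12), $\|P_nf\|\le e^{-L}\le\varepsilon/3$.

*Case 2: $\eta<110L$.* For $v\in L^2_{\mu_i}$ we have $D_iv=D_iQ_iv+\langle e_i,v\rangle D_ie_i$ and $\|D_ie_i\|^2=\eta_i$. Hence $\|D_iv\|^2\le2\|Q_iv\|^2+2\eta_i\|v\|^2$, that is, $Q_i\ge\frac12D_i-\eta_i\,\mathrm{id}$. Using $\mathrm{id}-\frac38D_i\ge\frac58\mathrm{id}$, we get
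$$0\le\mathrm{id}-\tfrac34Q_i\le\mathrm{id}-\tfrac38D_i+\tfrac34\eta_i\,\mathrm{id}\le\big(1+\tfrac65\eta_i\big)\big(\mathrm{id}-\tfrac38D_i\big).$$
Inequalities between positive operators are preserved under tensor products. Therefore
$$\langle g,4^{-N}g\rangle\le e^{6\eta/5}\sum_S(5/8)^{|S|}\|g_S\|^2 .$$
We apply this and (12) to $g=f^{>\ell}$, which has norm at most one. Since $\log(8/5)>0.46$ and $\ell\ge500L$,
$$\|P_nf^{>\ell}\|^2\le e^{80L+132L-230L}\le e^{-2L}\le\varepsilon^2/9 .$$

In both cases $\|P_nf\|\le\|f^{\le\ell}\|+\varepsilon/3$. As $\|f^{\le\ell}\|\le1$, it follows that $\|P_nf\|^2\le\|f^{\le\ell}\|^2+\varepsilon$. Inserting this in (1) gives (3). ∎

## D Proof of Corollary 1

Let $D=2^d$ and $O=V^\dagger(\sigma_z\otimes\mathrm{id})V$. We use two standard facts about the Haar measure.

First, $\mathbb E[O\otimes O]$ is a linear combination of the identity and the swap operator. The values $\operatorname{Tr}O=0$ and $\operatorname{Tr}[O^2]=D$ fix the coefficients, and give $\mathbb E[O\otimes O]=(D\cdot\mathrm{SWAP}-\mathrm{id})/(D^2-1)$. With $k$ the cosine kernel, it follows that
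$$\mathbb E[f_V(x)f_V(y)]=\frac{Dk(x,y)-1}{D-1}.$$
In particular $\mathbb E\|f_V\|^2=1$, and the covariance operator of $f_V$ is at most $2K$. By Example 1, the eigenvalues of $K$ whose eigenfunctions have order $r$ sum to $2^{-d}\binom dr$. Hoeffding's inequality then gives $\mathbb E\|f_V^{\le d/4}\|^2\le2e^{-d/8}$.

Second, for fixed $x$, the variable $\frac12(1+\operatorname{Tr}[\rho(x)O])$ has the law $\mathrm{Beta}(D/2,D/2)$. Hence $\mathbb E[f_V(x)^4]=3(D+1)/(D+3)\le3$.

By Markov's inequality, with probability at least $1-\varepsilon$ over $V$,
$$\|f_V\|_{L^4}\le M:=(6/\varepsilon)^{1/4},\qquad\|f_V^{\le d/4}\|^2\le4e^{-d/8}/\varepsilon .$$
Fix such a $V$, any nonnegative product kernel, and $n\le e^{d/2500}$. The truncation $g=f_V\mathbf 1[|f_V|\le d]$ satisfies $\|f_V-g\|\le M^2/d$. For large $d$ we have $d/4\ge500\log(3nd^3)$. We may thus apply Theorem 2 to $g/d$, with $\ell=d/4$ and with $d^{-3}$ in place of $\varepsilon$. The theorem holds in particular for noise-free labels, so with probability at least $1-d^{-3}$,
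$$\|g-P_ng\|^2\ge\|g^{>d/4}\|^2-1/d .$$
Both norms are 1-Lipschitz functions of $g$, and both are at most $M$ at $g$ and at $f_V$. Replacing $g$ by $f_V$ therefore changes each square by at most $2M^3/d$. We conclude that
$$\|f_V-P_nf_V\|^2\ge\|f_V\|^2-\frac{4e^{-d/8}}\varepsilon-\frac{4M^3+1}d .$$
For $d\ge d_0(\varepsilon)$, the last two terms sum to at most $\varepsilon$, and $d^{-3}\le\varepsilon$. ∎
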